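\documentclass[twoside]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Si}{\mathfrak{S}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\done}{\begin{flushright}{\bf q.e.d.}\end{flushright}}

\begin{document}

\title{Complex Balls in Teichm\"uller Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every Teichm\"uller space of sufficiently large finite dimension contains a
holomorphic bilipschitz copy of the unit ball of $\C^n$. For closed surfaces this copy
remains bilipschitz under the period map. The same construction embeds the ball in a polydisc. \\
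Together with \cite{ta} this proves that a bounded symmetric domain has a holomorphic
quasi-isometric embedding in some Teichm\"uller space exactly when its rank is one.
\end{abstract}


\section{Introduction}

In \cite{an} Antonakoudis showed that for $n\ge 2$ there is no holomorphic isometric embedding of
the unit ball $B=B^n\subset\C^n$ in the Teichm\"uller space $\T=\T_{g,m}$ of surfaces of genus $g$
with $m$ marked points. Here and below a complex manifold $X$ carries its Kobayashi distance $d_X$,
normalized on the unit disc by $d_{\D}(0,t)=\artanh |t|$. Thus $B$ is complex hyperbolic space,
$d_{\T}$ is the Teichm\"uller distance (\cite{ro}), and holomorphic maps are $1$-Lipschitz. \\
Embeddings do exist if one of the two requirements is dropped. Leininger and Schleimer \cite{ls}
embedded real hyperbolic spaces of all dimensions almost isometrically in Teichm\"uller spaces.
With \cite{bos} this gives quasi-isometric embeddings of $B$, which take no account of the complex
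structure. On the other hand $\T$ is a Stein manifold, so \cite{df} gives proper holomorphic
embeddings of $B$ once $\dim_{\C}\T>2n$, with no linear lower bound for distances. \\
These results leave open whether a holomorphic map $B\to\T$ can be a quasi-isometric embedding when
$n\ge2$. We settle this question by proving

\begin{theorem} \label{teich}
For every $n\ge 1$ there are constants $N$ and $L$ with the following property. If $3g-3+m\ge N$,
then for every $X\in\T_{g,m}$ there is a holomorphic map $f:B^n\to\T_{g,m}$ with $f(0)=X$ and
\begin{displaymath}
\frac{1}{L}\, d_B(z,w) \;\le\; d_{\T}\big(f(z),f(w)\big) \;\le\; d_B(z,w)
\hspace{1cm} \mbox{for all } z,w\in B^n .
\end{displaymath}
For $m=0$ one can choose $f$ so that the same inequalities hold for its composition with the period
map into the Siegel space $\Si_g$.
\end{theorem}

In large genus the locus of Jacobians in $\Si_g$ is therefore a union of undistorted closed
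submanifolds of $\Si_g$ biholomorphic to $B^n$. This contrasts with the nonexistence results for
totally geodesic ball quotients in the Torelli locus that surround the Coleman--Oort conjecture
(compare \cite{ye}). We claim no equivariance for $f$, and we do not determine the least $N$. \\
Domains of higher rank are excluded by a theorem of Tanigawa \cite{ta}, so that Theorem \ref{teich}
completes the following classification.

\begin{theorem} \label{class}
A bounded symmetric domain admits a holomorphic quasi-isometric embedding in some $\T_{g,m}$ if and
only if it is biholomorphic to a ball.
\end{theorem}

Brady and Farb \cite{bf} embedded real hyperbolic spaces quasi-isometrically in products of
hyperbolic planes; for products of manifolds of pinched negative curvature see \cite{fs}.
L{\o}w \cite{lo} constructed proper holomorphic embeddings of the ball in polydiscs. Our construction
gives a holomorphic embedding with control of all distances.

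\begin{theorem} \label{poly}
For every $n\ge1$ there is a $q$ such that $B^n$ admits a holomorphic bilipschitz embedding in the
polydisc $\D^q$. Every such $q$ is at least $2n-1$.
\end{theorem}

We build $f$ as an infinite sum of small holomorphic deformations of the conformal structure, and we
measure the separation of two image points by Calabi's diastasis (\cite{ca}) of their periods. In
large genus a random deformation increases this quantity with high probability, because its Levi
form outweighs all terms of indefinite sign. A weighted counting argument then selects deformations
that serve all pairs of points at once. \\
Sums of peak functions over nets in the sphere go back to \cite{hs}, \cite{lo} and \cite{fo}. Our
recursion is of the type of a Riesz product, for which see \cite{do} in the setting of the ball.
The Gaussian rounding in Lemma \ref{convex} is familiar from Grothendieck's inequality (\cite{ri}),
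and the exponential weights in Proposition \ref{main} follow an idea of Erd\H{o}s and Selfridge
\cite{es}.


\section{Proof of Theorem \ref{teich}}

We realize $\Si=\Si_q$ as the set of complex symmetric $q\times q$ matrices $W$ of operator norm
$\|W\|<1$, so that $d_{\Si}(0,W)=\artanh\|W\|$. The Hilbert--Schmidt norm is written $|W|_2$. Any
point can be moved to $0$ by an automorphism, and we then speak of coordinates centred at that point.
Put
\begin{displaymath}
\Psi(W,V) \;:=\; \frac{1}{2q}\,\log\frac{|\det(I-V^*W)|^2}{\det(I-W^*W)\,\det(I-V^*V)} .
\end{displaymath}
This is a multiple of the diastasis of the Bergman metric, hence symmetric and invariant under
automorphisms. From the formula one reads off $0\le\Psi(W,0)\le\log\cosh d_{\Si}(0,W)$ and
\begin{displaymath}
\Psi(W,V)-\Psi(0,V) \;\le\; \frac12\log\frac{(1+\|W\|)^2}{1-\|W\|^2} \;=\; d_{\Si}(0,W).
\end{displaymath}
By invariance $\Psi$ is $1$-Lipschitz in each variable, and
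\begin{equation} \label{psi}
0 \;\le\; \Psi \;\le\; \min\{d_{\Si},\,d_{\Si}^2\}.
\end{equation}

For a finite measure space $\Sigma$ let $\M$ be the open set of all $\sigma\in L^\infty(\Sigma,\C)$
with $\operatorname{ess\,inf}\im\sigma>0$. For $\sigma\in\M$ and $\lambda\in L^\infty$ write
\begin{displaymath}
\sigma[\lambda] \;:=\; (1-\lambda)\sigma+\lambda\bar\sigma \;=\; \sigma-2i\lambda\im\sigma .
\end{displaymath}
This lies in $\M$ if $\|\lambda\|_\infty<\frac12$. Let $d_{\M}(\sigma,\tau)$ be the essential supremum
of the distance between the values of $\sigma$ and $\tau$ in the upper half-plane. Joining these
values by segments gives
\begin{equation} \label{segment}
d_{\M}(\sigma,\tau)\;\le\;\Big\|\frac{\sigma-\tau}{\min\{\im\sigma,\im\tau\}}\Big\|_\infty .
\end{equation}
The map $\tau\mapsto\mu=(\tau-\sigma)/(\bar\sigma-\tau)$ takes $\M$ biholomorphically onto the open
unit ball of $L^\infty$, and $d_{\M}(\sigma,\tau)=\artanh\|\mu\|_\infty$. By the Schwarz lemma,
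holomorphic maps $\M\to\Si_q$ are therefore $1$-Lipschitz. \\
The construction uses only the following property of the period map.

\begin{definition} \label{def}
A holomorphic map $\Pi:\M\to\Si_q$ is called $(K,\beta)$-convex if for every $\sigma\in\M$ there is
a random element $\nu$ of the closed unit ball of $L^\infty$ with this property. For each
$V\in\Si_q$, $\lambda\in L^\infty$ and $t\in\C$ with $r:=\|\lambda\|_\infty+|t|\le\frac14$, the
inequality
\begin{displaymath}
\Psi\big(\Pi(\sigma[\lambda+t\nu]),V\big) \;\ge\; \Psi\big(\Pi(\sigma[\lambda]),V\big)
+\frac{|t|^2}{50}-Kr^3-\beta
\end{displaymath}
holds with probability at least $1-\beta$.
\end{definition}

It is essential that the law of $\nu$ does not depend on $V$, $\lambda$ or $t$. We consider three maps.
\begin{description}
\item[A)] Let $\Sigma=X$ be a closed Riemann surface of genus $q\ge2$, with a smooth area measure.
Fix a nonzero holomorphic $1$-form with real part $\alpha_1$ and imaginary part $\alpha_2$. To
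$\sigma\in\M$ attach the measurable conformal structure whose $(1,0)$-forms are the multiples of
$\kappa_\sigma:=\alpha_1+\sigma\alpha_2$. Note that
\begin{equation} \label{kappa}
\kappa_{\sigma[\lambda]}\;=\;(1-\lambda)\kappa_\sigma+\lambda\bar\kappa_\sigma .
\end{equation}
Taking for $\sigma$ the constant $i$, we see that this identifies $\M$ holomorphically with the ball of
Beltrami coefficients on $X$. The measurable Riemann mapping theorem gives a Riemann surface
$X_\sigma$, and the identity $X\to X_\sigma$ is quasiconformal. It therefore preserves null sets,
closed $L^2$ forms of degree one, and their cohomology classes. Let $\Pi(\sigma)\in\Si_q$ be the period
point $H^{1,0}(X_\sigma)\subset H^1(X,\C)$.
\item[B)] Let $\Sigma=X$ be a closed Riemann surface of any genus $g$, and let $\tilde X\to X$ be a
double cover with $2m'\ge4$ branch points. The holomorphic $1$-forms on $\tilde X$ that are odd under
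the deck involution form a space of dimension $q=g+m'-1$. Proceed as in A) on $\tilde X$, starting
from an odd form and lifting $\sigma$. The resulting conformal structure is invariant, so it descends to $X$.
Let $\Pi(\sigma)\in\Si_q$ be the Prym period point, that is, the odd part of $H^{1,0}(\tilde X_\sigma)$.
\item[C)] Let $\Sigma=\{1,\dots,q\}$ and let $\Pi(\sigma)$ be the diagonal matrix with entries
$(i-\sigma)/(i+\sigma)$.
\end{description}

\begin{lemma} \label{convex}
There is an absolute constant $K$, and for each $\beta>0$ there is an integer $q_0(\beta)$, such that the
maps A), B) and C) are $(K,\beta)$-convex whenever $q\ge q_0(\beta)$.
\end{lemma}

{\bf Proof of Lemma \ref{convex}:} \\
All constants in this proof are absolute. We begin with A). Fix $\sigma$, put $\kappa=\kappa_\sigma$, and let
$L^{1,0}$ and $L^{0,1}$ be the Hilbert spaces of forms $\phi\kappa$ and $\phi\bar\kappa$, with squared
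norm $\int|\phi|^2\,\frac i2\kappa\wedge\bar\kappa$. Choose an orthonormal basis
$\omega_k=\phi_k\kappa$, $k=1,\dots,q$, of $H^{1,0}=H^{1,0}(X_\sigma)$. Every period point is the graph
of a linear map $H^{1,0}\to H^{0,1}$. The matrix of this map in the bases $\omega_k$ and $\bar\omega_k$
gives coordinates centred at $\Pi(\sigma)$.

We first derive a well known formula for these coordinates (compare \cite{ah}, \cite{lry}).
Let $J:H^{1,0}\to L^{1,0}$ be the inclusion and $P:L^{0,1}\to H^{0,1}$ the orthogonal projection. By
the Hodge decomposition every element of $L^{0,1}$ is an orthogonal sum $\bar\omega'+\bar\partial u$
with $\omega'\in H^{1,0}$ and $u$ in the Sobolev space $W^{1,2}$. Define $S:L^{0,1}\to L^{1,0}$ by
$S(\bar\omega'+\bar\partial u)=\partial u$. Stokes' theorem gives $\|\partial u\|=\|\bar\partial u\|$,
so $\|S\|\le1$. For $\lambda\in L^\infty$ let $\hat\lambda$ be the operator
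$\phi\kappa\mapsto\lambda\phi\bar\kappa$. \\
Let $\|\lambda\|_\infty\le\frac14$ and $\mu=\lambda/(1-\lambda)$. Given $\omega\in H^{1,0}$, put
$a=(I-S\hat\mu)^{-1}\omega$ and write $\hat\mu a=\bar\omega'+\bar\partial u$. Then
$a=\omega+\partial u$, so the form $a+\hat\mu a=\omega+\bar\omega'+du$ is closed. By (\ref{kappa}) it has
type $(1,0)$ on $X_{\sigma[\lambda]}$, and hence it is holomorphic there. Consequently
$\Pi(\sigma[\lambda])$ has the coordinate
\begin{equation} \label{period}
W(\lambda)\;=\;P\hat\mu\,(I-S\hat\mu)^{-1}J ,\hspace{1cm} \|W(\lambda)\|\le\tfrac12 .
\end{equation}

Next we examine the linear part $A\lambda:=P\hat\lambda J$ of $W$. The measure
$\rho=\sum_k\frac i2\omega_k\wedge\bar\omega_k$ has total mass $q$, and
\begin{equation} \label{hs}
|A\lambda|_2\;\le\;|\hat\lambda J|_2\;=\;|P\hat\lambda|_2\;=\;\|\lambda\|_{L^2(\rho)} .
\end{equation}
Computing matrix entries gives
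\begin{equation} \label{v}
A\lambda=\int_\Sigma\lambda\,v\,d\rho,\hspace{1cm}\mbox{where}\hspace{0.4cm}
v_{kl}=\frac{\phi_k\phi_l}{|\phi_1|^2+\dots+|\phi_q|^2},\hspace{0.4cm} |v|_2=1 .
\end{equation}
Let $E$ be the space of matrices whose entries satisfy all linear relations that hold among the
products $\omega_k\omega_l$. The function $v$ takes its values in $E$. Since these products are
holomorphic quadratic differentials,
\begin{equation} \label{dim}
\dim E\;\le\;3q .
\end{equation}

Let $\xi$ be a standard complex Gaussian vector in $E$, so that $\mathbb E|\xi|_2^2=\dim E$. Let $\chi$
be the nearest point projection of $\C$ onto the closed unit disc, and define
\begin{displaymath}
\nu\;:=\;\chi\big(\langle\xi,v\rangle\big).
\end{displaymath}
The map $\xi\mapsto\langle\xi,v\rangle$ is the adjoint of $A:L^2(\rho)\to E$. By (\ref{hs}),
$\xi\mapsto\nu$ is therefore $1$-Lipschitz as a map into $L^2(\rho)$. The law of $\nu$ is invariant
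under multiplication by unit complex numbers. At almost every point of $\Sigma$ the number
$\langle\xi,v\rangle$ is a standard complex Gaussian, whose modulus is at least $1$ with probability
$1/e$. Hence
\begin{displaymath}
\mathbb E\,\langle A\nu,\xi\rangle\;=\;\int_\Sigma\mathbb E\,
\min\big\{|\langle\xi,v\rangle|,\,|\langle\xi,v\rangle|^2\big\}\,d\rho\;\ge\;\frac qe ,
\end{displaymath}
and the Cauchy--Schwarz inequality together with (\ref{dim}) yields
\begin{equation} \label{levi}
\mathbb E\,|A\nu|_2^2\;\ge\;\frac{q}{3e^2}\;\ge\;\frac{q}{25}.
\end{equation}

Now fix $V\in\Si_q$. Expanding (\ref{period}) and the logarithms in the definition of $\Psi$, we get for
$\|\lambda\|_\infty\le\frac14$
\begin{equation} \label{taylor}
\Psi(W(\lambda),V)\;=\;\Psi(0,V)+\frac{T(\lambda)}{2q}+O(\|\lambda\|_\infty^3),
\end{equation}
where
\begin{displaymath}
T(\lambda)=|A\lambda|_2^2-\re\tr\Big(2V^*\big(A\lambda+A(\lambda^2)+P\hat\lambda S\hat\lambda J\big)
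+(V^*A\lambda)^2\Big).
\end{displaymath}
Each term of $T$ is linear or bilinear over $\mathbb R$ in $\lambda$. Change one argument at a time,
estimate the changed factor by (\ref{hs}) and the other factors in operator norm, and use
$|\tr M|\le\sqrt q\,|M|_2$. This shows that
\begin{displaymath}
|T(\lambda)-T(\lambda')|\;\le\;C\sqrt q\;\|\lambda-\lambda'\|_{L^2(\rho)}
\hspace{1cm}\mbox{if}\hspace{0.3cm}\|\lambda\|_\infty,\|\lambda'\|_\infty\le1 .
\end{displaymath}
Let $\lambda$ and $t$ be as in Definition \ref{def}. Then $T(\lambda+t\nu)$ is a $C\sqrt q$-Lipschitz
function of $\xi$, so its variance is at most $C^2q$ by the Gaussian Poincar\'e inequality. The
difference $T(\lambda+t\nu)-T(\lambda)-|t|^2|A\nu|_2^2$ is the real part of a sum of terms that are
complex homogeneous of degree one or two in $\nu$, and so its mean is zero. By (\ref{levi}) and
Chebyshev's inequality,
\begin{displaymath}
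T(\lambda+t\nu)\;\ge\;T(\lambda)+\frac{q|t|^2}{25}-2q\beta
\end{displaymath}
fails with probability at most $C^2/(4q\beta^2)$. For large $q$ this is at most $\beta$, and
(\ref{taylor}) proves the claim for A).

In case B) we restrict all spaces to odd forms on $\tilde X$. The operators $S$, $P$ and $\hat\lambda$
commute with the involution, and $\rho$ is pushed forward to $X$. The products $\omega_k\omega_l$ are
even, so they descend to quadratic differentials on $X_\sigma$ with at most simple poles at the branch
points. Thus $\dim E\le3g-3+2m'\le3q$, and the rest of the argument is unchanged. \\
In case C) we have $W(\lambda)=\operatorname{diag}(\mu)$. So (\ref{period}) and (\ref{hs}) hold with
$L^{1,0}=L^{0,1}=\C^q$, $P=J=I$, $S=0$, $\hat\lambda=\operatorname{diag}(\lambda)$ and $\rho$ the counting
measure. For $v$ we take the diagonal matrix units and for $E$ the diagonal matrices, and again the argument applies.
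\done

We turn to the ball. From now on $c$ and $C$, with or without indices, denote positive constants
that depend only on $n$ and $K$. For integers $k\ge0$ put
\begin{displaymath}
\Delta_k(z,w)\;:=\;16^k\,|1-\langle z,w\rangle| .
\end{displaymath}
We use the following facts from \cite[Sections 2.2 and 5.1]{ru}. The function $\sqrt{\Delta_k}$ satisfies the
triangle inequality on the closed ball. For $\zeta\in\partial B$ and $0<t\le2$, the set of all
$\zeta'\in\partial B$ with $\Delta_0(\zeta,\zeta')<t$ has measure comparable to $t^n$. The involutive
automorphism $\varphi_a$ of $B$ that interchanges $a$ and $0$ satisfies
\begin{equation} \label{moebius}
1-\langle\varphi_a(z),\varphi_a(w)\rangle=
\frac{(1-|a|^2)(1-\langle z,w\rangle)}{(1-\langle z,a\rangle)(1-\langle a,w\rangle)} ,
\end{equation}
and consequently
\begin{equation} \label{cosh}
\cosh^2 d_B(z,w)=\frac{|1-\langle z,w\rangle|^2}{(1-|z|^2)(1-|w|^2)} .
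\end{equation}

For each $k\ge1$ choose a maximal set of points $\zeta\in\partial B$ with mutual $\Delta_k\ge1$, and let
$Z_k$ consist of the corresponding points $(1-16^{-k})\zeta$. Let $z\in B$ and $r\ge1$. Comparing
measures shows that at most $Cr^n$ points $a\in Z_k$ satisfy $\Delta_k(z,a)\le r$. Summation over dyadic
ranges gives
\begin{equation} \label{tail}
\sum_{a\in Z_k,\;\Delta_k(z,a)\ge r}\Delta_k(z,a)^{-\gamma}\;\le\;C\,r^{n-\gamma}
\hspace{1cm}\mbox{for}\hspace{0.3cm}\gamma\ge n+1 .
\end{equation}
Let $k(z)$ be the least $k\ge1$ with $16^{-k}\le1-|z|$. Then
\begin{eqnarray}
\Delta_k(z,a) & \ge & \max\{1,\,16^{k-k(z)}\}\hspace{0.6cm}\mbox{for all } a\in Z_k, \label{far}\\
\Delta_k(z,a) & \le & 36\hspace{0.6cm}\mbox{for some } a\in Z_k,\mbox{ if }k\le k(z). \label{near}
\end{eqnarray}
For (\ref{near}), go from $z$ radially to the sphere, then to a nearest $\zeta$, and then to $a$. The three
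values of $\sqrt{\Delta_k}$ are at most $4$, $1$ and $1$.

For $a\in Z_k$ put
\begin{displaymath}
Q_a(z)\;:=\;\frac{1-|a|^2}{1-\langle z,a\rangle}\;=\;1-\langle\varphi_a(z),a\rangle ,
\hspace{0.6cm}\mbox{so that}\hspace{0.4cm} 1\le|Q_a(z)|\,\Delta_k(z,a)\le2 .
\end{displaymath}
Let $p:=2n+3$. Take $Q_a^p$ and the $n$ components of $Q_a^p\varphi_a$, and subtract from each its
value at $0$. We say that the resulting $n+1$ functions have {\em level} $k$ and {\em centre} $a$.
Each such function $h$ satisfies
\begin{eqnarray}
|h(z)| & \le & C\,\Delta_k(z,a)^{-p}, \label{h1}\\
|h(z)-h(w)| & \le & C\,\Delta_k(z,w)^{1/2}\,\Delta_k(w,a)^{1-p}
\hspace{0.6cm}\mbox{if }\Delta_k(z,w)\le1 . \label{h2}
\end{eqnarray}
In (\ref{h1}) the subtracted constant is harmless, because $\Delta_k(z,a)\le2\Delta_k(0,a)$. For
(\ref{h2}) note that $\Delta_k(w,a)\le4\Delta_k(z,a)$, and that by (\ref{moebius})
\begin{displaymath}
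|Q_a(z)-Q_a(w)|^2\le|\varphi_a(z)-\varphi_a(w)|^2\le2\,|1-\langle\varphi_a(z),\varphi_a(w)\rangle|
\le4\Delta_k(z,w).
\end{displaymath}

Enumerate all these functions as $h_1,h_2,\dots$ in order of nondecreasing level. Given $\eta>0$ and
elements $\nu_1,\nu_2,\dots$ of the closed unit ball of $L^\infty$, define holomorphic maps
$G_s:B\to L^\infty$ recursively. Put $G_0=F_0\equiv i$, and let $F_k$ denote $G_s$ for the last index
$s$ of level $k$. If $h_s$ has level $k$ and centre $a$, then {\em step} $s$ of the recursion is
\begin{equation} \label{recursion}
\sigma_s:=F_{k-1}(a),\hspace{1cm} G_s(z):=G_{s-1}(z)-2i\,\eta\,h_s(z)\,\nu_s\im\sigma_s .
\end{equation}

\begin{lemma} \label{size}
There is an $\eta_0(n)>0$ such that for $\eta\le\eta_0$ and every choice of the $\nu_s$, the maps $G_s$
take values in $\M$ and converge locally uniformly to a holomorphic map $F:B\to\M$ with $F(0)=i$.
Moreover, if step $s$ has level $k$ and centre $a$, then for all $z,w\in B$:
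\begin{description}
\item[a)] $d_{\M}(G_s(z),G_{s-1}(z))\le C\eta\,\Delta_k(z,a)^{1/2-p}$,
\item[b)] $G_{s-1}(z)=\sigma_s[\lambda]$ and $G_s(z)=\sigma_s[\lambda+\eta h_s(z)\nu_s]$ for some
$\lambda$ with $\|\lambda\|_\infty\le C\eta\,\Delta_k(z,a)^{1/2}$,
\item[c)] $d_{\M}(F(z),F(w))\le C\eta$ if $d_B(z,w)\le1$.
\end{description}
\end{lemma}

{\bf Proof of Lemma \ref{size}:} \\
Put $u_k=\im F_k$. Inequalities between elements of $L^\infty$ are meant almost everywhere on $\Sigma$.
We show by induction on $k$ that $F_k(B)\subset\M$ and
\begin{equation} \label{holder}
|F_k(z)-F_k(w)|\;\le\;C_1\eta\,\Delta_k(z,w)^{1/2}\,u_k(w)\hspace{1cm}\mbox{for all }z,w\in B .
\end{equation}
The constant $C_1$ is fixed below, and we require $C_1\eta_0\le1$. For $k=0$ there is nothing to prove.
The statement for $k-1$ implies
\begin{equation} \label{harnack}
u_{k-1}(z)\;\le\;2\max\{1,\Delta_k(z,w)\}^{1/2}\,u_{k-1}(w).
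\end{equation}
With (\ref{h1}) this gives, for a step of level $k$ and centre $a$,
\begin{equation} \label{onestep}
|G_s(z)-G_{s-1}(z)|\;\le\;C\eta\,\Delta_k(z,a)^{1/2-p}\,u_{k-1}(z).
\end{equation}
By (\ref{tail}), every $G_s$ of level $k$ therefore satisfies
\begin{equation} \label{onelevel}
|G_s(z)-F_{k-1}(z)|\;\le\;C\eta\,u_{k-1}(z)\;\le\;\tfrac12\,u_{k-1}(z)
\end{equation}
if $\eta_0$ is small. In particular $G_s(z)\in\M$ and $u_{k-1}\le2u_k$. For $H=F_k-F_{k-1}$ we have
\begin{displaymath}
|H(z)-H(w)|\;\le\;C_0\eta\,\Delta_k(z,w)^{1/2}\,u_{k-1}(w).
\end{displaymath}
This follows from (\ref{h2}), (\ref{harnack}) and (\ref{tail}) if $\Delta_k(z,w)\le1$, and from
(\ref{onelevel}) and (\ref{harnack}) otherwise. The constant $C_0$ does not depend on $C_1$. Since
$\Delta_{k-1}=\Delta_k/16$, we obtain (\ref{holder}) with $2(C_1/4+C_0)$ in place of $C_1$. The choice
$C_1=4C_0$ closes the induction.

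Now a) follows from (\ref{onestep}), (\ref{onelevel}) and (\ref{segment}). Statement b) follows from
(\ref{onelevel}), (\ref{holder}) and (\ref{harnack}) with $w=a$. By a), (\ref{tail}) and (\ref{far}),
the steps of level $k$ move the value at $z$ through a total distance of at most
\begin{equation} \label{levelmove}
C\eta\,\min\{1,\,16^{k(z)-k}\}.
\end{equation}
On $d_{\M}$-bounded sets $d_{\M}$ is comparable to the norm distance, so the $G_s$ converge as claimed.
Since all $h_s$ vanish at $0$, we have $F(0)=i$. Finally let $d_B(z,w)\le1$. Then
$|k(z)-k(w)|\le C$ and $\Delta_{k(z)}(z,w)\le C$ by (\ref{cosh}). Hence c) follows from (\ref{holder})
for $k=k(z)$ and from (\ref{levelmove}) for the later levels.
\done

Next we single out the steps that matter for a given pair $x,y\in B$. Let $j=j(x,y)$ be the least
$k\ge1$ with $\Delta_k(x,y)\ge1$. Then $j\le\min\{k(x),k(y)\}$ and $1\le\Delta_j(x,y)\le32$. Put
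\begin{displaymath}
\ell\;=\;\ell(x,y)\;:=\;k(x)+k(y)-2j+1\;\ge\;1 .
\end{displaymath}
By (\ref{cosh}), $\cosh^2d_B(x,y)$ is comparable to $16^\ell$, so that
\begin{equation} \label{ell}
c\,(1+d_B(x,y))\;\le\;\ell\;\le\;C\,(1+d_B(x,y)).
\end{equation}
Let $R\ge64$. A step $s$ of level $k$ and centre $a$ is called {\em near} $x$ if $\Delta_k(x,a)\le R$.
In that case put $\theta_s(x)=0$, and otherwise put $\theta_s(x)=\Delta_k(x,a)^{1/2-p}$. Let
$\mathcal I(x,y)$ be the set of steps of level at least $j(x,y)$ that are near $x$ or near $y$.

\begin{lemma} \label{count}
For all $x,y\in B$:
\begin{description}
\item[a)] $\mathcal I(x,y)$ has at most $C\ell R^n\log R$ elements,
\item[b)] the sum of $\theta_s(x)+\theta_s(y)$ over all steps of level at least $j$ is at most
$C\ell R^{-n-5/2}\log R$,
\item[c)] $\sum_{s\in\mathcal I(x,y)}|h_s(x)-h_s(y)|^2\ge c\,\ell\,\min\{1,d_B(x,y)\}^2$.
\end{description}
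\end{lemma}

{\bf Proof of Lemma \ref{count}:} \\
By (\ref{far}), a step near $x$ has level at most $k(x)+\log_{16}R$. There are at most $C\ell\log R$
levels between $j$ and this bound. Each of them contains at most $CR^n$ steps near $x$, and by
(\ref{tail}) each contributes at most $CR^{-n-5/2}$ to the sum of the $\theta_s(x)$. A later level $k$
contributes at most $C\,16^{-(k-k(x))(n+5/2)}$, and these terms add up to at most $CR^{-n-5/2}$.
The same holds for $y$, which proves a) and b).

For c) assume $k(x)\ge k(y)$. First let $k=k(x)$, and take $a\in Z_k$ with $\Delta_k(x,a)\le36$. Then
$|Q_a(x)|\ge1/36$, and $|\varphi_a(x)|\le1-c$ by (\ref{cosh}). As $\varphi_a$ is an isometry, it follows
that $|\varphi_a(x)-\varphi_a(y)|\ge c\min\{1,d_B(x,y)\}$. The identity
\begin{displaymath}
Q_a^p(x)\big(\varphi_a(x)-\varphi_a(y)\big)=
\big((Q_a^p\varphi_a)(x)-(Q_a^p\varphi_a)(y)\big)-\big(Q_a^p(x)-Q_a^p(y)\big)\varphi_a(y)
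\end{displaymath}
now shows that the steps with centre $a$ contribute at least $c\min\{1,d_B(x,y)\}^2$. \\
Next let $j+3\le k\le k(x)$, and again take $a\in Z_k$ with $\Delta_k(x,a)\le36$. Then
$\sqrt{\Delta_k(y,a)}\ge64-6$, so $|Q_a(y)|\le1/72$ and $|Q_a^p(x)-Q_a^p(y)|\ge c$. There are at least
$\ell/2-3$ such levels. The first estimate proves c) for $\ell\le12$ and the second for $\ell>12$.
\done

We can now choose the directions $\nu_s$.

\begin{proposition} \label{main}
For every $n$ and $K$ there are $\beta>0$ and $L$ with the following property. For every
$(K,\beta)$-convex map $\Pi:\M\to\Si_q$ there is a holomorphic map $F:B^n\to\M$ with $F(0)=i$ and
\begin{displaymath}
d_{\Si}\big(\Pi F(z),\Pi F(w)\big)\;\ge\;\frac1L\,d_B(z,w)\hspace{1cm}\mbox{for all }z,w\in B^n .
\end{displaymath}
\end{proposition}

{\bf Proof of Proposition \ref{main}:} \\
Let $R$ be large and put $\eta:=R^{-n-2}$. The value of $R$ is fixed in iv) in terms of $n$ and $K$, and
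$\beta\le\eta^3$ is fixed in ii) in terms of $n$ and $R$. The constants $c$ and $C$ do not depend on $R$. Let
$\mathcal X$ be a maximal $\eta^3$-separated subset of $(B,d_B)$. For $x,y\in\mathcal X$ write
$\psi_s=\Psi(\Pi G_s(x),\Pi G_s(y))$. Call a step $s\in\mathcal I(x,y)$ {\em good} for $(x,y)$ if
\begin{equation} \label{good}
\psi_s-\psi_{s-1}\;\ge\;\frac{\eta^2}{50}\,|h_s(x)-h_s(y)|^2-C_2\eta^3R^{3/2}
-C_2\eta\,\big(\theta_s(x)+\theta_s(y)\big),
\end{equation}
and {\em bad} otherwise. This condition is symmetric in $x$ and $y$.

\medskip
{\bf i)} {\em For a suitable $C_2$ the following holds. Fix $\nu_1,\dots,\nu_{s-1}$ and a pair with
$s\in\mathcal I(x,y)$. If $\nu_s$ is the random element attached to $\sigma_s$ by Definition \ref{def}, then
$s$ is bad for $(x,y)$ with probability at most $\beta$.}

Suppose first that $s$ is near $x$ but not near $y$. Apply Definition \ref{def} with
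$V=\Pi G_{s-1}(y)$, with $t=\eta h_s(x)$, and with $\lambda$ given by Lemma \ref{size} b) at $x$. Here
$r\le C\eta\sqrt R$, which is small for large $R$. Replacing $V$ by $\Pi G_s(y)$ costs at most
$C\eta\theta_s(y)$, by Lemma \ref{size} a). By (\ref{h1}), so does replacing $|t|^2$ by
$\eta^2|h_s(x)-h_s(y)|^2$. Thus (\ref{good}) holds with probability at least $1-\beta$.

Suppose now that $s$ is near both points. Write $W(\lambda)=\Pi(\sigma_s[\lambda])$ in coordinates
centred at $\Pi(\sigma_s)$. This is a holomorphic map on $\{\|\lambda\|_\infty<\frac12\}$ with $W(0)=0$
and $\|W\|<1$. The Cauchy estimates give $W(\lambda)=A\lambda+O(\|\lambda\|_\infty^2)$ in operator norm,
where $A$ is linear and $\|A\lambda\|\le2\|\lambda\|_\infty$. For
$\|\lambda\|_\infty,\|\lambda'\|_\infty\le r\le\frac18$, expansion of the logarithms therefore gives
\begin{eqnarray*}
\Psi\big(W(\lambda),W(\lambda')\big) & = & \frac1{2q}\,|A(\lambda-\lambda')|_2^2+O(r^3)\\
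& = & \Psi\big(W(\lambda-\lambda'),0\big)+O(r^3),
\end{eqnarray*}
with absolute constants. Let $\lambda$ and $\lambda'$ be given by Lemma \ref{size} b) at $x$ and $y$. We use
this formula before and after step $s$, with $r\le C\eta\sqrt R$. Then Definition \ref{def}, applied to $V=0$,
to $\lambda-\lambda'$ and to $t=\eta(h_s(x)-h_s(y))$, gives the claim.

\medskip
{\bf ii)} {\em If $\beta$ is small enough, the $\nu_s$ can be chosen so that every pair
$(x,y)\in\mathcal X^2$ has at most $2\eta^3\ell(x,y)$ bad steps.}

For $a\in Z_k$ let $\mathcal P(a)$ be the set of ordered pairs $(x,y)\in\mathcal X^2$ with $j(x,y)\le k$ and
$\Delta_k(x,a)\le R$. Call $a,a'\in Z_k$ neighbours if $\Delta_k(a,a')\le4R$. This is the case whenever
$\mathcal P(a)$ meets $\mathcal P(a')$. There is an integer $D=D(n,R)$ such that for all $k$ and all $a\in Z_k$:
\begin{itemize}
\item at most $D$ steps are centred at neighbours of $a$, and
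\item for each $l\ge1$, at most $D^l$ pairs in $\mathcal P(a)$ have $j=k$ and $\ell=l$.
\end{itemize}
The first property follows from the count preceding (\ref{tail}). For a pair as in the second, both
$\Delta_k(x,a)$ and $\Delta_k(y,a)$ are at most $4R$, and $k(x),k(y)\le k+l$. By (\ref{cosh}) both points lie
within distance $C(l+\log R)$ of $a$. Since the volume of metric balls in $B$ grows at most exponentially and $\mathcal X$ is
$\eta^3$-separated, the second property follows.

Put $\Lambda:=(32DR)^{1/\eta^3}$, and fix $\beta\le\eta^3$ so small that $(1+2D\beta\Lambda)^D\le2$. We choose
the $\nu_s$ one after the other. At any moment let $b(x,y)$ be the number of steps performed so far that are bad
for $(x,y)$ and near the {\em first} point $x$. While level $k$ is being performed, consider for $a\in Z_k$ the total
weight
\begin{displaymath}
U(a)\;:=\;\sum_{(x,y)\in\mathcal P(a)}\Lambda^{b(x,y)}\;4^{\,j(x,y)-k}\;(2D)^{-\ell(x,y)} .
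\end{displaymath}
We arrange inductively that $U(a)\le2$ at the beginning of level $k$ and $U(a)\le4$ at its end.

At the beginning of level $k$ the pairs with $j=k$ have $b=0$, and they contribute at most
$\sum_{l\ge1}2^{-l}=1$. If $k=1$ there are no other pairs. If $k>1$, then by (\ref{near}) there is an
$a^-\in Z_{k-1}$ with $\Delta_{k-1}(a,a^-)\le36$. Since $\sqrt R/4+6\le\sqrt R$, all other pairs belong to
$\mathcal P(a^-)$. They contribute at most a quarter of the final value of $U(a^-)$, hence at most $1$.

Now consider a step $s$ with centre $a\in Z_k$. It can raise $b$ only for pairs in $\mathcal P(a)$, and so it can
change $U(a')$ only for neighbours $a'$ of $a$. Draw $\nu_s$ at random as in i). For each neighbour $a'$, the
pairs in $\mathcal P(a')$ whose count is raised carry an expected weight of at most $\beta U(a')$, the weights
being taken before the step. By Markov's inequality this weight exceeds $2D\beta\,U(a')$ with probability at most
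$1/(2D)$. There are at most $D$ neighbours, so we can fix a value of $\nu_s$ for which this happens for none of
them. Each $U(a')$ is then multiplied by at most $1+2D\beta\Lambda$. During level $k$ a given $U(a')$ is affected by at
most $D$ steps, so it at most doubles. This completes the induction.

Given $(x,y)$, take the last step of $\mathcal I(x,y)$ that is near $x$, with level $k$ and centre $a$. Then
$(x,y)\in\mathcal P(a)$ and $k-j\le\ell+\log_{16}R$. The final value of $b(x,y)$ therefore satisfies
\begin{displaymath}
\Lambda^{b(x,y)}\;\le\;4\cdot4^{\ell}\sqrt R\;(2D)^\ell\;\le\;(32DR)^\ell ,
\end{displaymath}
that is, $b(x,y)\le\eta^3\ell$. The number of bad steps is at most $b(x,y)+b(y,x)$, which proves ii).

\medskip
{\bf iii)} {\em Let $F$ be the limit map for this choice and $\Phi=\Pi\circ F$. For all $z,w\in B$, with
$d=d_B(z,w)$,}
\begin{equation} \label{lower}
\Psi\big(\Phi(z),\Phi(w)\big)\;\ge\;\eta^2\Big(c\,\min\{d,d^2\}-C\,(1+d)\,\frac{\log R}{\sqrt R}\Big).
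\end{equation}

Let first $x,y\in\mathcal X$. We add the increments $\psi_s-\psi_{s-1}$ over all steps of level at least
$j(x,y)$. The initial value is nonnegative, and $\psi_s$ tends to $\Psi(\Phi(x),\Phi(y))$. By Lemma \ref{size} a), a
step outside $\mathcal I(x,y)$ has increment at least $-C\eta(\theta_s(x)+\theta_s(y))$, and a bad step violates
(\ref{good}) by at most $C$. With Lemma \ref{count} and ii) we find that $\Psi(\Phi(x),\Phi(y))$ is at least
\begin{displaymath}
\ell\,\Big(c\eta^2\min\{1,d_B(x,y)\}^2-C\eta^3R^{n+3/2}\log R-C\eta R^{-n-5/2}\log R-C\eta^3\Big).
\end{displaymath}
Since $\eta=R^{-n-2}$, each of the three error terms in the bracket is at most $C\eta^2R^{-1/2}\log R$. By (\ref{ell}) this is
(\ref{lower}) for points of $\mathcal X$. Every point of $B$ is within distance $\eta^3$ of $\mathcal X$, and $\Phi$ and
$\Psi$ are $1$-Lipschitz. Passing to arbitrary points thus changes both sides by at most $C\eta^3$, which is absorbed
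by the error term.

\medskip
{\bf iv)} {\em For a suitable $R$ the map $\Phi$ is bilipschitz.}

Let $0<\epsilon\le\frac12$. If $R$ is large in terms of $n$, $K$ and $\epsilon$, then for all $d\ge\epsilon$ the error
term in (\ref{lower}) is at most half the main term. By (\ref{psi}),
\begin{equation} \label{large}
d_{\Si}\big(\Phi(z),\Phi(w)\big)\;\ge\;
\left\{\begin{array}{ll}
c_3\,\eta^2\,d & \mbox{if } d\ge1,\\
c_3\,\eta\,d & \mbox{if }\epsilon\le d\le1,
\end{array}\right.
\end{equation}
where $c_3$ does not depend on $\epsilon$. \\
Now let $0<d<\epsilon$. Choose a holomorphic isometric embedding $\gamma:\D\to B$ with $\gamma(0)=z$ and
$\gamma(\tanh d)=w$. Let $Y(t)$ be $\Phi(\gamma(t))$ in coordinates centred at $\Phi(z)$. By Lemma \ref{size} c) we
have $\|Y(t)\|\le C\eta\le\frac12$ for $|t|\le\frac34$. Since $Y(0)=0$, the Cauchy estimates show that $Y(t)/t$ is
$C_3\eta$-Lipschitz on $\{|t|\le\frac12\}$, where $C_3$ does not depend on $\epsilon$ either. At
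$t_0=\tanh\epsilon$, inequality (\ref{large}) gives $\|Y(t_0)\|/t_0\ge c_3\eta/2$. We fix
\begin{displaymath}
\epsilon\;:=\;\min\Big\{\frac12,\;\frac{c_3}{4C_3}\Big\},
\end{displaymath}
and then $R$. It follows that $\|Y(t)\|\ge c_3\eta t/4$ for $0<t\le t_0$. Taking $t=\tanh d$, we obtain
$d_{\Si}(\Phi(z),\Phi(w))\ge c_3\eta d/8$. Together with (\ref{large}) this proves the proposition, with
$L=8/(c_3\eta^2)$.
\done

To finish the proof of Theorem \ref{teich}, take $K$ from Lemma \ref{convex} and then $\beta$ and $L$ from
Proposition \ref{main}. We may assume that $q_0=q_0(\beta)\ge2$, and we put $N=5q_0$. If $3g-3+m\ge N$, then
$g\ge q_0$ or $m\ge2q_0+2$. In the first case we use the map A) for the given surface $X$. In the second case we use B), with
$2q_0+2$ of the marked points as branch points. In both cases $q\ge q_0$, so $\Pi$ is $(K,\beta)$-convex. \\
Sending a Beltrami coefficient to its Teichm\"uller class defines a holomorphic map $\pi:\M\to\T_{g,m}$ with
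$\pi(i)=X$ (see \cite{hu}). The map $\Pi$ is the composition of $\pi$ with the period map or the Prym period map
$\T_{g,m}\to\Si_q$, which is holomorphic as well. Let $F$ be given by Proposition \ref{main} and put
$f=\pi\circ F$. Then $f(0)=X$ and
\begin{displaymath}
\frac1L\,d_B(z,w)\;\le\;d_{\Si}\big(\Pi F(z),\Pi F(w)\big)\;\le\;d_{\T}\big(f(z),f(w)\big)\;\le\;d_B(z,w).
\end{displaymath}
For $m=0$ we are in case A), so this also proves the statement about the period map.
\done


\section{Proof of Theorem \ref{class}}

Balls admit the required embeddings by Theorem \ref{teich}. For the converse we use Tanigawa's theorem
(\cite{ta}, in the form stated in \cite[Section 4]{an}): there is no proper holomorphic map
$\D\times\D\to\T_{g,m}$. \\
A bounded symmetric domain $\Omega$ that is not a ball has rank at least two. By the polydisc theorem it contains a
holomorphically and isometrically embedded bidisc. Closed metric balls in the bidisc are compact. A holomorphic
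quasi-isometric embedding $\Omega\to\T_{g,m}$ would therefore restrict to a proper holomorphic map of the bidisc,
which is impossible.
\done


\section{Proof of Theorem \ref{poly}}

Let $K$, $\beta$ and $L$ be as above, and apply Proposition \ref{main} to the map C) with $q=q_0(\beta)$. The
holomorphic map $\Phi=\Pi\circ F$ takes its values in the polydisc $\D^q\subset\Si_q$ of diagonal matrices, and
\begin{displaymath}
\frac1L\,d_B(z,w)\;\le\;d_{\Si}\big(\Phi(z),\Phi(w)\big)\;\le\;d_{\D^q}\big(\Phi(z),\Phi(w)\big)\;\le\;d_B(z,w).
\end{displaymath}
For the lower bound on $q$ we use the hyperbolic rank. This is the supremum of the topological dimensions of the
boundaries of those locally compact $CAT(-1)$ Hadamard spaces that embed quasi-isometrically in a given space. By
\cite[Theorem 2]{fs} it is additive on products of Hadamard manifolds of pinched negative curvature; the inequality
needed here is due to Buyalo and Schroeder \cite{bus}. The disc has hyperbolic rank one, so $\D^q$ has hyperbolic rank
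$q$. The ball $B^n$ is a $CAT(-1)$ space with boundary $S^{2n-1}$. Hence a bilipschitz embedding $B^n\to\D^q$ forces
$q\ge2n-1$.
\done


\end{document}
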